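\documentclass[aps,pra,preprint,11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Certified and near-optimal dominant balance search in nonlinear fiber optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dominant balance maps show which terms of a propagation equation matter at each point of an evolving field. Existing unsupervised methods infer them from the values of the terms, with no guarantee that the retained terms reproduce the dynamics. Here we give an unsupervised search with two guarantees, valid below a computable error tolerance. The reduced model stays within tolerance of the full field at every distance. And within the region where the terms are resolved, the map discards nearly as much as any map that is equally reliable. The approximation factor tends to 1 for pointwise temporal and spectral errors, and to $\sqrt{2/\pi}$ for errors in the energy norm. We also prove that no method using only the values of the terms can offer both guarantees, and we analyse continuous wave, soliton and modulation instability examples.
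\end{abstract}

\maketitle

Machine learning is increasingly used to interpret nonlinear dynamics as well as to predict it \cite{Brunton,Genty}. One such use is the search for dominant balance, which divides an evolving field into regions where only some terms of the governing equation are needed. Callaham \emph{et al.} \cite{Callaham} automated this task by clustering the values of the terms in ``equation space.'' Kaiser \emph{et al.} \cite{Kaiser} added a magnitude score that chooses the terms in each cluster, and Ahnert \emph{et al.} \cite{Ahnert} recently made the approach robust to noise by integrating the terms against test functions.

In fiber optics, these ideas have been applied to supercontinuum generation \cite{Callaham} and modulation instability \cite{Ermolaev23}. The closest work to ours is that of Ermolaev \emph{et al.} \cite{Ermolaev24}, who obtained fully unsupervised temporal and spectral maps of wavebreaking and soliton fission. None of these methods, however, bounds the error made by dropping the terms labelled negligible, or shows that a much simpler map would not do equally well. In this paper, we give a search that provides both guarantees. We first describe the method, and then use exact solutions to show that the guarantees cannot be obtained from equation space alone. All results are analytical, and the proofs are in the Supplementary Information.

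Several ingredients have a history outside optics. Adjoint fields are used to estimate the effect of modelling errors on a chosen output \cite{Oden,Braack}, including worst-case bounds at first order \cite{Cangelosi}. Chemical mechanisms have been reduced by optimisation under constraints on instantaneous reaction rates \cite{Bhattacharjee}. What we add is a two-sided bound on the error of the whole nonlinear reduced solution, and from it a proof of near-optimality of the map.

We consider the generalized nonlinear Schr\"odinger equation (NLSE) \cite{Agrawal} in the normalisation of Ref.~\cite{Ermolaev24}:
\begin{equation}
i\psi_\xi\pm\psi_{\tau\tau}+i\delta\psi_{\tau\tau\tau}+|\psi|^2\psi+\rho\,\psi\,(h_{\rm R}*|\psi|^2)=0,\qquad 0\le\xi\le L.
\label{gnlse}
\end{equation}
The upper and lower signs give anomalous and normal dispersion, $\delta$ measures third-order dispersion, and $\rho h_{\rm R}$ is the Raman response. As in a simulation, $\tau$ is sampled on $M$ points, and we write the resulting system as $\psi_\xi=G(\psi)$. Each term of $G$ is split into pieces $g_a$, one for each temporal sample or one for each spectral sample, and $P_a$ is the projector onto that sample. Splitting all terms in time gives a temporal map, and splitting them in frequency gives a spectral map. One can also split dispersion in frequency and nonlinearity in time, and find the two maps together.

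A map $\A$ is a set of switches $m_a(\xi)\in\{0,1\}$, equal to 1 where the piece $g_a$ is discarded. Its size $|\A|=\sum_a\int_0^L m_a\,d\xi$ is the discarded area, summed over terms. Its reduced model is $\phi_\xi=G(\phi)-\sum_a m_ag_a(\phi)$ with $\phi(0)=\psi(0)$.

It is not enough to ask that this one model be accurate. At angular frequency $1/\delta$, for example, second- and third-order dispersion cancel in the anomalous regime. Deleting both changes nothing, although their balance is what phasematches the dispersive wave. We therefore call terms negligible only if their smallness is the reason they do not matter. To express this, we allow each discarded piece to be altered by any amount up to its own modulus:
\begin{equation}
\phi_\xi=G(\phi)+\sum_a r_a(\xi),\qquad r_a=P_ar_a,\qquad |r_a|\le m_a|g_a(\phi)|,\qquad \phi(0)=\psi(0).
\label{incl}
\end{equation}
The error $E(\A)$ is the supremum of $\|\phi(\xi)-\psi(\xi)\|$ over all distances and all solutions of Eq.~(\ref{incl}). The map is \emph{faithful} at tolerance $\eps$ if $E(\A)<\eps$. This covers the reduced model, and every model in which only some of the discarded pieces are removed. The norm is either the \emph{pointwise} norm, which is the largest error in the temporal and spectral fields relative to their peaks, or the \emph{energy} ($\ell^2$) norm.

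The algorithm starts from the computed field $\psi$ and the propagator $U(\xi,s)$ of small perturbations about it. A probe $z$ launched backwards from $\xi$ arrives at $s$ as $U(\xi,s)^Tz$, and measures how strongly a disturbance at $s$ affects the field at $\xi$. With $F_a=|g_a(\psi)|$, we define
\begin{equation}
H(\A)=\max_{\xi,\,z}\ \sum_a\int_0^\xi m_a(s)\,F_a(s)\,\big|P_aU(\xi,s)^Tz\big|\,ds ,
\label{H}
\end{equation}
where $z$ ranges over the unit probes of the chosen norm. We show that $H$ bounds the true nonlinear error $E$ from both sides. Because $H$ is convex in the switches, the search becomes a convex program. We divide the fiber into $N$ steps of length $\Delta$, and optimise the fraction of each step over which each piece is discarded. This is a linear program for the pointwise norm and a semidefinite program for the energy norm. There is no clustering, and the only physical choices are the norm and the tolerance.

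Two conditions are needed, both involving an accuracy parameter $\eta<1$. Condition (C1) is that an error of size at most $\eps$ changes by at most a fraction $\eta$ through its own higher-order nonlinear interactions. It holds for every $\eps$ below a threshold computed from $\psi$ and $U$. Condition (C2) defines the \emph{resolved region} $\RR$, where a field error $\eps$ changes a piece by at most a fraction $\eta$. It excludes mainly the dark background. The conditions are stated precisely in Eqs.~(\ref{C1}) and (\ref{C2}). Our main result is as follows.

\medskip\noindent\textbf{Theorem 1.} \emph{Assume \emph{(C1)}, and let}
\begin{equation}
c=\alpha\left(\frac{1-\eta}{1+\eta}\right)^2-\frac{3e_\Delta}{\eps}>0 .
\label{c}
\end{equation}
\emph{Here $e_\Delta=O(\Delta)$ is the step error of Lemma 2, $\alpha=\cos(\pi/2J)$ for the pointwise norm with $J\ge2$ probe phases, and $\alpha=\sqrt{2/\pi}$ for the energy norm. A convex program of size polynomial in $M$, $N$, $J$ and the number of terms returns a map $\A\subset\RR$ with these properties.}

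\emph{(a) The map is faithful. In particular, its reduced model stays within $\eps$ of $\psi$ along the whole fiber.}

\emph{(b) Every map $\A'\subset\RR$ with $E(\A')\le c\eps$ satisfies $|\A|\ge|\A'|$. Every faithful map $\A'\subset\RR$ satisfies $|\A|\ge c|\A'|$.}

\emph{(c) There is a sensitivity $S_a\ge0$, which depends on the step and the sample but not on the term, such that a piece in $\RR$ is discarded when $F_aS_a<1$ and retained when $F_aS_a>1$.}

\medskip
The comparison in (b) is with all measurable maps in $\RR$, however they were obtained. For the pointwise norm, $c\to1$ as $\eta\to0$, $J\to\infty$ and $e_\Delta/\eps\to0$. For the energy norm, $c\to\sqrt{2/\pi}\approx0.80$. Proposition 1 shows that no polynomial-time method for general evolution equations can improve this constant unless $\mathrm{P}=\mathrm{NP}$.

Part (c) gives the physical interpretation. Terms at the same point are ranked by magnitude, as in earlier work. But the cut between dominant and negligible terms is set by $1/S_a$, where $S_a$ is a sum of amplitudes of backward-propagated probes. It need not coincide with any gap between the magnitudes. A small term is kept wherever the later dynamics amplify its effect.

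We first use a continuous wave to show that this extra information is necessary. By an \emph{equation-space method} we mean any procedure whose input is the values of the terms along the solution, together with their coordinates, $L$ and $\eps$. This includes the methods of Refs.~\cite{Callaham,Kaiser,Ahnert,Ermolaev23,Ermolaev24}, with any choice of clustering, score or test functions.

\medskip\noindent\textbf{Theorem 2.} \emph{Take Eq.~(\ref{gnlse}) with $\delta=0$ on a $2\pi$-periodic grid with $M\ge3$, and let $h_{\rm R}$ have unit sum. Consider temporal maps of the solution $\psi=e^{i(1+\rho)\xi}$, with root-mean-square tolerance $\eps=3\rho L(1+L)$. For each $L>0$ and all sufficiently small $\rho>0$:}

\emph{(a) every term takes the same values for normal and for anomalous dispersion;}

\emph{(b) for normal dispersion, the map that discards the Raman term everywhere is faithful;}

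\emph{(c) for anomalous dispersion, a faithful map can discard the Raman term on at most a fraction $L^{-1}\ln(1+5L+5L^2)$ of the domain.}

\medskip
An equation-space method returns the same map for both fibers. If it is faithful for the anomalous fiber, it finds a vanishing fraction of the negligible Raman region of the normal fiber as $L\to\infty$. No such method can therefore satisfy both (a) and (b) of Theorem 1 with any fixed $c>0$. The present search distinguishes the fibers through $U$, which contains modulation instability in one case only.

As a second example, we consider a fundamental soliton whose carrier is offset from the reference frequency by $\omega_0\ge4$. For every possible clustering, the score used in Refs.~\cite{Kaiser,Ermolaev24} selects only the dispersive and propagation terms throughout the temporal map. The selected model predicts that the peak power has fallen at least fourfold by $\xi=\pi$, whereas the true peak power is constant.

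Finally, the optimal map can be found explicitly for the growth stage of modulation instability. Here dispersion is arbitrarily small compared with the Kerr term, so the score discards it everywhere, and the selected model has no instability. The dispersive term grows as $e^{\xi}$, but the amplification still to come decreases as $e^{L-\xi}$. Their product is constant, so dispersion matters equally at all distances. For a relative tolerance $\eps$ on the modulation, it can be dropped only over a total length $\eps+O(\eps^2)$, however long the growth stage.

The main conclusion is that unsupervised dominant balance search can be made predictive and nearly optimal, and that this requires the sensitivity of the field in addition to the sizes of the terms. The result has limits. It concerns the equation sampled in $\tau$, and treats $\psi$ and $U$ as known exactly. The tolerance allowed by (C1) becomes small when perturbations are strongly amplified. The theorem covers the equations used for wavebreaking and soliton fission in Ref.~\cite{Ermolaev24}, but we have not computed the allowed tolerances or the maps for those cases. The convex programs are also much larger than a clustering problem. On the other hand, the proof uses only smoothness of the equation, so it applies equally to models with gain, loss, self-steepening or several modes.

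\newpage
\section*{Supplementary Information}

\section{Summary}

Section II specifies the algorithm, proves Theorem 1, and shows that its constant for the energy norm is sharp. Section III proves Theorem 2 and derives the results on the frequency-shifted soliton and on modulation instability.

\section{Methodology}

\textbf{Representation of the error.} We regard $\mathbb{C}^M$ as a real Euclidean space with $z\cdot w=\mathrm{Re}\sum_j\bar z_jw_j$ and length $|w|$. Transposes refer to this product, and the discrete Fourier transform $w\mapsto\tilde w$ is unitary. We assume only that $G$ and the finitely many pieces $g_a=P_ag_a$ are smooth, and that the $P_a$ are orthogonal projectors. A piece may thus also cover a block of samples. Switches and sources $r_a$ are measurable, and the supremum defining $E$ includes solutions on any interval $[0,\xi]\subset[0,L]$.

The energy norm is $\|w\|=|w|$, up to a fixed normalisation. The pointwise norm is
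\begin{equation}
\|w\|=\max\Big\{\max_j|w_j|/\psi_{\max},\ \max_j|\tilde w_j|/\tilde\psi_{\max}\Big\},
\end{equation}
where $\psi_{\max}$ and $\tilde\psi_{\max}$ are the peak amplitudes of the temporal and spectral evolution. In both cases $\|w\|=\max_{z\in\ZZ}z\cdot w$ for a compact symmetric set of probes $\ZZ$. For the energy norm, $\ZZ$ is the unit sphere. For the pointwise norm, it consists of single temporal or spectral samples of arbitrary phase, with modulus $1/\psi_{\max}$ or $1/\tilde\psi_{\max}$. The norm may be multiplied by a smooth positive function of $\xi$. This factor is absorbed in the matrices $T_a$ below and changes none of the proofs.

Let $U$ solve $\partial_\xi U=G'(\psi)U$ with $U(s,s)=I$, and set $R(s,w)=G(\psi+w)-G(\psi)-G'(\psi)w$, with $\psi$ evaluated at $s$. Variation of constants gives, for $w=\phi-\psi$,
\begin{equation}
w(\xi)=w_{\rm lin}(\xi)+\int_0^\xi U(\xi,s)R(s,w(s))\,ds,\qquad w_{\rm lin}(\xi)=\int_0^\xi U(\xi,s)\sum_ar_a(s)\,ds .
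\label{duhamel}
\end{equation}

\medskip
\textbf{Conditions on the tolerance.} Fix $0\le\eta<1$ and write $\kappa=(1+\eta)/(1-\eta)$. Condition (C1) requires that, for every $\xi\le L$ and every continuous $w$ with $D=\max_{s\le\xi}\|w(s)\|\le\eps$,
\begin{equation}
\Big\|\int_0^\xi U(\xi,s)R(s,w(s))\,ds\Big\|\le\eta D .
\label{C1}
\end{equation}
Condition (C2) holds for the piece $a$ at a given distance if
\begin{equation}
|g_a(\psi+w)-g_a(\psi)|\le\eta F_a\qquad\text{whenever }\|w\|\le\eps .
\label{C2}
\end{equation}
The region $\RR$ is any chosen set of pairs (piece, step) for which (C2) holds throughout the step. Since $R=O(\|w\|^2)$, condition (C1) holds for any $\eta>0$ once $\eps$ is small enough. The same is true of (C2) on any compact set where $F_a>0$.

Both conditions can be checked directly for Eq.~(\ref{gnlse}) in the pointwise norm. Write the nonlinearity as $\psi(k*|\psi|^2)$, where $k$ is the unit impulse plus $\rho h_{\rm R}$. Then
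\[
R=i\big[w\,(k*2\,\mathrm{Re}\,\bar\psi w)+(\psi+w)(k*|w|^2)\big].
\]
Hence $|R_j|\le D^2\psi_{\max}^2V_j$, with $V_j=2(|k|*|\psi|)_j+\|k\|_1(|\psi_j|+\eps\psi_{\max})$. It follows that (C1) holds when
\begin{equation}
\eps\,\psi_{\max}^2\max_{\xi,\,z\in\ZZ}\sum_j\int_0^\xi V_j(s)\,\big|(U(\xi,s)^Tz)_j\big|\,ds\le\eta .
\end{equation}
This criterion involves the actual amplification $U$, so no Gr\"onwall estimate is needed.

Condition (C2) holds for a spectral sample of a dispersive term if $|\tilde\psi_j|\ge\eps\tilde\psi_{\max}/\eta$. It holds for a temporal sample of the Kerr term if $|\psi_j|\ge4\eps\psi_{\max}/\eta$, because $(1+\eta/4)^3\le1+\eta$. For the Raman term, the left side of Eq.~(\ref{C2}) is at most the increase in $\rho|\psi|(|h_{\rm R}|*|\psi|^2)$ when $|\psi|$ is replaced by $|\psi|+\eps\psi_{\max}$.

\medskip
\textbf{Two-sided error bound.} The first step relates the nonlinear error to Eq.~(\ref{H}).

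\medskip\noindent\textbf{Lemma 1.} \emph{Assume \emph{(C1)}, and assume \emph{(C2)} wherever $m_a=1$.}

\emph{(i) If $\kappa H(\A)<\eps$, then $E(\A)\le\kappa H(\A)$, and the reduced model exists on $[0,L]$.}

\emph{(ii) If $E(\A)<\eps$, then $H(\A)\le\kappa E(\A)$.}

\medskip\noindent\emph{Proof.} For sources with $|r_a|\le m_aF_a$,
\[
z\cdot w_{\rm lin}(\xi)=\sum_a\int_0^\xi r_a\cdot P_aU(\xi,s)^Tz\,ds\le\sum_a\int_0^\xi m_aF_a|P_aU(\xi,s)^Tz|\,ds .
\]
Equality holds when each $r_a$ has maximal modulus and is parallel to $P_aU^Tz$. Thus $H(\A)$ is exactly the largest value of $\|w_{\rm lin}(\xi)\|$ that such sources can produce. This is the usual support-function description of a reachable set \cite{Lee}.

(i) Take a solution of Eq.~(\ref{incl}) on an interval $[0,\xi]$ where $D=\max\|w\|\le\eps$. By (C2), $|r_a|\le(1+\eta)m_aF_a$. Equations~(\ref{duhamel}) and (\ref{C1}) give $D\le(1+\eta)H+\eta D$, so $D\le\kappa H<\eps$. Since $w$ is continuous and starts at zero, $\|w\|$ never reaches $\eps$, and the bound holds wherever the solution exists. The reduced model is the case $r_a=-m_ag_a(\phi)$. Its solution stays bounded and therefore extends to $L$.

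(ii) Choose sources with $|r_a|\le(1-\eta)m_aF_a$ such that $\|w_{\rm lin}(\xi_*)\|=(1-\eta)H$ at some $\xi_*$. Solve $\phi_\xi=G(\phi)+\sum_ar_a$ with these fixed sources. As long as $\|w\|\le\eps$, condition (C2) gives $|r_a|\le m_a|g_a(\phi)|$. So $\phi$ solves Eq.~(\ref{incl}), and $\|w\|\le E<\eps$. By continuity this remains true up to $\xi_*$. Equations~(\ref{duhamel}) and (\ref{C1}) now give $(1-\eta)H\le E+\eta E$. \hfill$\square$

\medskip
\textbf{Reduction to a convex program.} Let $\xi_n=n\Delta$ with $\Delta=L/N$. Write $b=(a,l)$ for piece $a$ on the step $[\xi_{l-1},\xi_l]$, and let $x_b\in[0,1]$ be the fraction of that step on which $m_a=1$. Then $|\A|=\Delta\sum_bx_b$. Replacing switches by such fractions is a standard device in optimal control \cite{Sager}. Define
\[
T_a(\xi,s)=F_a(s)P_aU(\xi,s)^T,\qquad Q_{nb}=\Delta^2\,T_a(\xi_n,\xi_l)^TT_a(\xi_n,\xi_l)\quad(l\le n),
\]
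with $Q_{nb}=0$ for $l>n$, and set
\begin{equation}
H_\Delta(x)=\max_{n,\,z\in\ZZ}\sum_bx_b\,(z^TQ_{nb}z)^{1/2}.
\end{equation}
The matrices $T_a$ are Lipschitz on $[0,L]^2$. We can therefore choose $C_0,C_1>0$ such that, for all $z\in\ZZ$,
\[
\sum_a|T_a(\xi,s)z|\le C_0,\qquad\sum_a|T_a(\xi,s)z-T_a(\xi',s')z|\le C_1\big(|\xi-\xi'|+|s-s'|\big).
\]

\noindent\textbf{Lemma 2.} \emph{Every map with fractions $x$ satisfies $|H(\A)-H_\Delta(x)|\le e_\Delta$, where $e_\Delta=\Delta(C_0+2LC_1)$.}

\medskip\noindent\emph{Proof.} Fix $z$ and $\xi\in[\xi_{n-1},\xi_n]$. Extending the integrals in Eq.~(\ref{H}) to $\xi_n$ changes their sum by at most $\Delta C_0$. Replacing $T_a(\xi,s)$ by $T_a(\xi_n,\xi_l)$ on each step $l$ changes it by at most $2\Delta LC_1$. The result is $\sum_bx_b(z^TQ_{nb}z)^{1/2}$. Taking maxima proves the claim. \hfill$\square$

\medskip
We next replace $H_\Delta$ by a tractable function $\bar H$. For the pointwise norm, let $\ZZ_J$ be the finite set of probes with phases $\pi j/J$, $0\le j<J$. The two cases are
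\begin{align}
\bar H(x)&=\frac1\alpha\max_{n,\,z\in\ZZ_J}\sum_bx_b(z^TQ_{nb}z)^{1/2}&&\text{(pointwise)},\label{LP}\\
\bar H(x)&=\max_n\ \max_{Z\succeq0,\ \tr Z=1}\ \sum_bx_b(\tr ZQ_{nb})^{1/2}&&\text{(energy)}.\label{SDP}
\end{align}
In Eq.~(\ref{SDP}), $Z$ is the covariance of a partially coherent probe. Both functions are convex and positively homogeneous in $x$.

\medskip\noindent\textbf{Lemma 3.} \emph{In both cases $H_\Delta\le\bar H\le H_\Delta/\alpha$. For $B>0$, the condition $\bar H(x)\le B$ is a polynomial-size system of linear or semidefinite constraints.}

\medskip\noindent\emph{Proof.} For the pointwise norm, the constraints are clearly linear, and $\bar H\le H_\Delta/\alpha$ because $\ZZ_J\subset\ZZ$. Every phase is within $\pi/2J$ of a probe phase modulo $\pi$, so $\alpha\|w\|\le\max_{z\in\ZZ_J}|z\cdot w|$. Apply this to $w=\Delta\sum_{a,\,l\le n}U(\xi_n,\xi_l)r_{al}$ and maximise over $r_{al}=P_ar_{al}$ with $|r_{al}|\le x_{al}F_a(\xi_l)$. As in Lemma 1, this gives $H_\Delta\le\bar H$.

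For the energy norm, the choice $Z=zz^T$ gives $H_\Delta\le\bar H$. The other bound follows the Gaussian argument of Rietz and Nesterov \cite{Rietz,Nesterov}. Let $z$ be a centred Gaussian vector with covariance $Z$, and let $Q\succeq0$. Then $z^TQz$ is distributed as $\sum_i\lambda_i\gamma_i^2$, with $\gamma_i$ standard normal, $\lambda_i\ge0$ and $\sum_i\lambda_i=\tr ZQ$. Concavity of the square root and $\mathbb{E}|\gamma_i|=\sqrt{2/\pi}$ give
\[
\mathbb{E}\,(z^TQz)^{1/2}\ge\sqrt{2/\pi}\,(\tr ZQ)^{1/2}.
\]
Now average the inequality $\sum_bx_b(z^TQ_{nb}z)^{1/2}\le H_\Delta(x)|z|$ and use $\mathbb{E}|z|\le1$. This yields $\alpha\bar H\le H_\Delta$.

For the semidefinite form, note that $x\sqrt y=\inf(p+qy)/2$ over $p,q\ge0$ with $pq\ge x^2$. Insert this in Eq.~(\ref{SDP}), omitting indices with $Q_{nb}=0$. The objective is affine in $(p,q)$ and in $Z$, both ranges are convex, and the range of $Z$ is compact. The minimax theorem \cite{Sion} therefore lets us exchange the maximum and the infimum. The maximum over $Z$ is then a largest eigenvalue. This eigenvalue grows without bound with $(p,q)$, so the infimum is attained. Hence $\bar H(x)\le B$ if and only if there are $p_{nb},q_{nb}$ such that, for every $n$,
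\begin{equation}
\sum_b\big(p_{nb}I+q_{nb}Q_{nb}\big)\preceq2B\,I,\qquad\begin{pmatrix}p_{nb}&x_b\\x_b&q_{nb}\end{pmatrix}\succeq0 .
\end{equation}
Related factorisations are used in column subset selection \cite{Tropp}. \hfill$\square$

\medskip
\textbf{Dominant balance selection.} The complete procedure is:
\begin{enumerate}
\item Compute $\psi$, the magnitudes $F_a$ and the propagator $U$. Check (C1), and determine $\RR$ from (C2).
\item Set $B=\eps/\kappa-2e_\Delta$, which is positive when $c>0$.
\item Maximise $\sum_bx_b$ subject to $0\le x_b\le1$, $x_b=0$ outside $\RR$, and $\bar H(x)\le B$.
\item Discard piece $a$ on the first fraction $x_{al}$ of step $l$, and color the map by the terms that remain.
\end{enumerate}
Step 3 can be solved to any prescribed accuracy in polynomial time. An approximate solution can be rescaled to satisfy $\bar H\le B$, so solver error affects only the size of the map. Below, $x$ is an exact optimum.

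\medskip\noindent\emph{Proof of Theorem 1.} (a) By Lemmas 2 and 3,
\[
\kappa H(\A)\le\kappa(B+e_\Delta)=\eps-\kappa e_\Delta<\eps .
\]
Lemma 1(i) then gives $E(\A)<\eps$.

(b) Let $\A'\subset\RR$ have fractions $x'$. Equation~(\ref{c}) gives $\kappa c\eps=\alpha\eps/\kappa-3\kappa e_\Delta$. Since $\kappa\ge1\ge\alpha$,
\begin{equation}
(\kappa c\eps+e_\Delta)/\alpha\le B .
\label{budget}
\end{equation}
If $E(\A')\le c\eps$, then Lemmas 1(ii), 2 and 3 bound $\bar H(x')$ by the left side of Eq.~(\ref{budget}). So $x'$ is feasible in step 3, and $|\A|\ge|\A'|$. If only $E(\A')<\eps$, the same lemmas give $\bar H(cx')\le c(\kappa\eps+e_\Delta)/\alpha\le B$. So $cx'$ is feasible, and $|\A|\ge c|\A'|$.

(c) In both cases we can write $\bar H(x)=\max_W\sum_bx_b\sigma_b(W)$, with $\sigma_b$ continuous and concave on a compact convex set. For Eq.~(\ref{LP}), $W$ is a probability distribution on the pairs $(n,z)$, and $\sigma_b$ is the mean of $\alpha^{-1}(z^TQ_{nb}z)^{1/2}$. For Eq.~(\ref{SDP}), $W$ is a list of matrices $W_n\succeq0$ of total trace 1, and
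\[
\sigma_b(W)=\sum_n\big[(\tr W_n)(\tr W_nQ_{nb})\big]^{1/2}.
\]
This is concave because each summand is a geometric mean of nonnegative linear functions.

Since $\bar H(0)<B$, Lagrange duality gives $\lambda\ge0$ such that $x$ maximises $\sum_bx_b-\lambda\bar H(x)$ over the cube indexed by $\RR$. By the minimax theorem there is a $W_*$ such that $x$ also maximises $\sum_bx_b[1-\lambda\sigma_b(W_*)]$. Thus $x_b=1$ when $\lambda\sigma_b(W_*)<1$, and $x_b=0$ when $\lambda\sigma_b(W_*)>1$. Extracting the factor $F_a$ gives $\lambda\sigma_b(W_*)=F_a(\xi_l)S_a(\xi_l)$, where
\begin{equation}
S_a(\xi_l)=\sum_{i:\,n_i\ge l}\Big[\tr P_aU(\xi_{n_i},\xi_l)^T\,Y_i\,U(\xi_{n_i},\xi_l)P_a\Big]^{1/2}
\end{equation}
for finitely many launch distances $\xi_{n_i}$ and covariances $Y_i\succeq0$. This depends on $a$ only through $P_a$. \hfill$\square$

\medskip
Terms may also be discarded outside $\RR$, if $F_a$ is replaced there by a Lipschitz upper bound on $|g_a(\psi+w)|$ for $\|w\|\le\eps$. The proofs of Lemma 1(i) and of part (a) are unchanged. Only the optimality statement is confined to $\RR$.

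\medskip
\textbf{Sharpness of the constant.} We use the following result of Bri\"et, Regev and Saket (Theorem 1.3 of Ref.~\cite{Briet}). Given real vectors $t_1,\dots,t_n$, it is NP-hard to approximate $E_*=\max_{|z|=1}\sum_a|t_a\cdot z|$ within any constant factor greater than $\sqrt{2/\pi}$.

\medskip\noindent\textbf{Proposition 1.} \emph{Let $c>\sqrt{2/\pi}$ be fixed. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm for general systems $\psi_\xi=G(\psi)$ achieves part (a) and the first statement of part (b) of Theorem 1 in the energy norm. This remains true if $|\A|$ may fall short by a sufficiently small constant $\sigma>0$.}

\medskip\noindent\emph{Proof.} Take $L=1$, constant pieces $g_a=t_a\neq0$, $G=\sum_at_a$, and let $P_a$ project onto $t_a$. Then $U=I$ and $R=0$, both conditions hold with $\eta=0$, and $E=H$. The map that discards everything has size $n$ and error $E_*$. If $E_*\le c\eps$, the algorithm must return a map of size at least $n-\sigma$. Conversely, a faithful map of that size gives
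\[
\eps>E_*-\sigma\max_a|t_a|\ge(1-\sigma)E_* .
\]
Since $\max_a|t_a|\le E_*\le\sum_a|t_a|$, a search over a geometric sequence of tolerances determines $E_*$ within a factor arbitrarily close to $c(1-\sigma)$. For small $\sigma$ this exceeds $\sqrt{2/\pi}$. \hfill$\square$

\medskip
The proposition concerns general equations. We do not claim hardness for the NLSE alone.

\section{Analytical Examples of Dominant Balance Search}

In subsections A and C the grid is $2\pi$-periodic, derivatives are spectral, and the inner product is divided by $M$, so that $|w|$ is the root-mean-square value. Both use the linearisation of the NLSE about $e^{i\xi}$. Writing $\phi=e^{i\xi}(1+u+iv)$, the Fourier mode $n$ of $(u,v)$ obeys
\begin{equation}
u_\xi=\pm n^2v,\qquad v_\xi=(2\mp n^2)u .
\label{bog}
\end{equation}
We denote this propagator by $U_0$. The rotating phase is an isometry that commutes with the projectors, so it does not affect $H$. For anomalous dispersion, the block $n=1$ is symmetric with eigenvalues $\pm1$. Its growing directions are the unit vectors $z_c=(1+i)\cos\tau$ and $z_s=(1+i)\sin\tau$, for which $U_0(\xi,s)^Tz=e^{\xi-s}z$.

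\subsection{Continuous wave with weak Raman response}

Here we prove Theorem 2. For either sign of dispersion, the propagation, dispersive, Kerr and Raman terms are $-(1+\rho)\psi$, $0$, $\psi$ and $\rho\psi$. This proves (a).

Fix $L$ and $M$ and let $\rho\to0$. The Raman pieces have $F_j=\rho M^{-1/2}$, and $U=U_0+O(\rho)$ in the rotating frame. Since $\eps=O(\rho)$, both (C1) and (C2) hold for these pieces with $\eta=O(\rho)$. Hence $\kappa\to1$.

For normal dispersion, Eq.~(\ref{bog}) conserves $(2+n^2)u^2+n^2v^2$. Blocks with $n\ne0$ therefore have norm at most $\sqrt3$. The block $n=0$ has norm at most $1+2L$, so $U_0$ has norm at most $2(1+L)$. The Cauchy--Schwarz inequality gives $\sum_jF_j|P_jy|\le\rho|y|$ for any $y$. Discarding the Raman term everywhere thus gives
\[
H\le2\rho L(1+L)+O(\rho^2)=\tfrac23\eps+O(\rho^2),
\]
and Lemma 1(i) proves (b). Because $2/3<\sqrt{2/\pi}$, Theorem 1(b) also shows that our search, applied to the Raman term with fine enough steps, returns this map.

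For anomalous dispersion, take a faithful map. Restoring all terms other than the Raman term cannot increase $E$, so we may assume that only Raman pieces are discarded. Let $f(s)=M^{-1}\sum_jm_j(s)$, and let $\chi$ be its mean over $[0,L]$. Since $|\cos\tau|+|\sin\tau|\ge1$, we have $|P_jz_c|+|P_jz_s|\ge\sqrt{2/M}$. Averaging the two probes at $\xi=L$ in Eq.~(\ref{H}) gives
\begin{equation}
H\ge\frac{\rho}{\sqrt2}\int_0^Lf(s)e^{L-s}ds-O(\rho^2)\ge\frac{\rho}{\sqrt2}\big(e^{\chi L}-1\big)-O(\rho^2),
\end{equation}
uniformly over maps. The second inequality holds because $0\le f\le1$, so the integral is smallest when $f=1$ on the final length $\chi L$. Lemma 1(ii) gives $H\le\kappa\eps$, and hence $e^{\chi L}-1\le3\sqrt2\,L(1+L)+O(\rho)$. As $3\sqrt2<5$, this proves (c). \hfill$\square$

\subsection{Frequency-shifted fundamental soliton}

We first recall the score of Refs.~\cite{Kaiser,Ermolaev24}. The moduli of the terms are divided by the smallest nonzero one. Let $s_1$ and $s_2$ be the smallest and largest selected values, and let $d$ be the largest unselected value. The score is
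\[
\frac{\Gamma}{1+\log_{10}(s_2/s_1)},\qquad\Gamma=\frac{\log(s_1-d)}{\log(s_1+d)} .
\]
Here $\Gamma$ is set to zero if $s_1\le d$ or if the ratio is negative, and $\Gamma\le1$ always. The candidates consist of the propagation term and at least one other term. Each cluster receives the candidate with the highest mean score.

Suppose that three terms sum to zero, and that the propagation term and one other are each at least $7.5$ times the nonzero third term in modulus. For the large pair, $d=1$, $s_1\ge7.5$ and $s_2\le s_1+1$. Its score is therefore at least
\[
\frac{\log6.5/\log8.5}{1+\log_{10}(17/15)}>0.82 .
\]
The full set scores at most $1/(1+\log_{10}7.5)<0.54$, and the remaining candidate scores zero. If this situation holds at every point with the same pair, that pair wins in every cluster of every clustering.

Now consider $i\psi_\xi+\psi_{\tau\tau}+|\psi|^2\psi=0$ on the line, with the exact solution
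\[
\psi=\sqrt2\,\sech(y)\,e^{i[\omega_0\tau+(1-\omega_0^2)\xi]},\qquad y=\tau-2\omega_0\xi .
\]
The three terms, divided by $\psi$, are
\[
\omega_0^2-1+2i\omega_0\tanh y,\qquad1-\omega_0^2-2\sech^2y-2i\omega_0\tanh y,\qquad2\sech^2y .
\]
For $\omega_0\ge4$, the first two have modulus at least 15 and the third is at most 2. The score therefore selects $i\phi_\xi+\phi_{\tau\tau}=0$ everywhere. The kernel of this equation has modulus $(4\pi\xi)^{-1/2}$, and $\int|\psi(0,\tau)|\,d\tau=\sqrt2\,\pi$. Hence $|\phi|^2\le\pi/(2\xi)$, which is at most $1/2$ for $\xi\ge\pi$. The true peak power is 2 at all distances.

\subsection{Growth stage of modulation instability}

Take the anomalous NLSE with $\psi(0)=1+\mu z_c$. Let $M\ge3$ be odd, so that $\cos\tau$ does not vanish on the grid. At fixed $L$ and as $\mu\to0$,
\[
\psi=e^{i\xi}\big(1+\mu e^\xi z_c\big)+O(\mu^2).
\]
The dispersive term is nonzero and $O(\mu)$ at every point, while the other two terms have modulus $1+O(\mu)$. By subsection B, the score selects $i\phi_\xi+|\phi|^2\phi=0$ everywhere. This model conserves $|\phi|$ at each $\tau$, and so misses the growth entirely.

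To find the optimal map, we measure errors relative to the modulation, with $\|w\|=|w|/(\mu e^\xi)$ and $\eps<1/2$. The piece to be discarded is the dispersion of the two sidebands $n=\pm1$, with projector $P$. Its magnitude is $F(s)=\mu e^s[1+O(\mu)]$. For small $\mu$, condition (C2) holds with $\eta=2\eps$. So does (C1), whose left side is $O(\mu D^2)$.

In the rotating frame $U=U_0+O(\mu)$. For unit $z$ we have $|PU_0(\xi,s)^Tz|\le e^{\xi-s}$, with equality for $z=z_c$ at all $s$. Therefore
\begin{equation}
H(\A)=[1+O(\mu)]\max_\xi\frac1{\mu e^\xi}\int_0^\xi m(s)\,\mu e^s\,e^{\xi-s}\,ds=[1+O(\mu)]\,|\A| .
\end{equation}
By Lemma 1, in the limit $\mu\to0$ every map with $|\A|<\eps/\kappa$ is faithful, and no map with $|\A|>\kappa\eps$ is faithful. Here $\kappa=(1+2\eps)/(1-2\eps)$. The largest length over which dispersion can be neglected is thus $\eps+O(\eps^2)$, whatever its position in the fiber.

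\end{document}
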